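\documentclass[aps,prd,amsmath,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rc}{\rho_c}
\newcommand{\sF}{\sigma_\mathrm{F}}
\newcommand{\pL}{\partial_\Lambda}
\newtheorem{result}{Result}

\begin{document}

\title{Measuring neutron star tidal deformability without a mass or spin
model: a corrected likelihood for catalogs of neutron star - black hole
binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A typical neutron star - black hole merger says little about the tidal
deformability $\Lambda$ of the star, so many events must be combined. Current
methods do this with an assumed or fitted distribution of masses and spins,
and an error in that distribution leaves a bias that does not average away.
In this paper we show analytically that the distribution is not needed.
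First, we find that the usual product of posteriors can retain an offset of
order $\rc^{-2}$, where $\rc$ is the signal-to-noise threshold.
Next, we give a closed-form correction to the log-likelihood of each event.
For sources uniform in volume and Gaussian noise, we compute the expectation
of the corrected catalog log-likelihood exactly. For every mass and spin
distribution and every smooth positive prior, it peaks at the true $\Lambda$,
apart from a false-alarm term of size $\exp[-\rc^2/2+O(\rc)]$. Selection
effects are included, and posteriors need not be Gaussian.
We then prove that the statistical error falls as $N^{-1/2}$ with the number
of events $N$, and that as $\rc$ grows it comes arbitrarily close to the
smallest error possible when the population is unknown. A local version of the
construction allows for redshift and population evolution to any fixed order
in distance.
\end{abstract}

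\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}

Gravitational-wave (GW) detectors have now observed neutron stars merging
with each other~\cite{GW170817} and with black holes~\cite{NSBH}. Future
instruments will collect such events in large numbers. As catalogs grow,
errors that repeat from event to event will matter more than errors that
average out.

Neutron star - black hole (NSBH) binaries probe the nuclear equation of state
(EoS) through the deformability $\Lambda$ of the star. Tides speed up the
inspiral~\cite{Flanagan} and can disrupt the star before
merger~\cite{Lackey,Clarke}. Both effects depend strongly on the other source
parameters. With $q=m_\mathrm{BH}/m_\mathrm{NS}$, the effective deformability
that enters the phase is proportional to $\Lambda(1+12q)/(1+q)^5$, which
changes by a factor of $13$ between $q=2$ and $q=5$. Assumptions about masses
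therefore pass directly into the inferred $\Lambda$.

Kumar, P\"urrer and Pfeiffer~\cite{KPP} (``KPP'') studied how NSBH events
combine, by multiplying the posteriors of signals injected in zero noise. They
found that $20-35$ disruptive mergers constrain $\Lambda$ to $\pm25-50\%$,
that the loudest $5-10$ supply most of the information, and that the error
falls roughly as $N^{-0.7}$ with the number of events $N$. A recent NSBH
forecast also accumulates single-event evidences under fixed
priors~\cite{Dubey}. Such products are biased when the prior differs from the
true population~\cite{Agathos,Wysocki}. The present remedy is to fit a
population model together with the EoS~\cite{Wysocki,Golomb,Sarin,Ebiri}. This
needs a selection function, and the bias returns if the model is
unsuitable~\cite{Wysocki}. Analytic forecasts either add single-event Fisher
matrices~\cite{Markakis,Essick} or take the population model to be
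correct~\cite{Gair}. They do not say whether the predicted precision can be
reached when the population is unknown.

In statistics this is the incidental parameter problem~\cite{NeymanScott}.
A nonparametric fit of the population can restore consistency~\cite{Kiefer},
but that result gives no rate of convergence. General bias corrections remove
a finite number of orders in the noise
level~\cite{CoxReid,Arellano,BJW,Koltchinskii}. Exact removal has relied on
special structure, such as a symmetry group or a statistic whose mean vanishes
for each source separately~\cite{Bonhomme,BJW2,Zhang}. We know of no such
structure for inspiral-merger waveforms.

In this paper we use a structure that GW catalogs do have: the signal-to-noise
ratios (SNRs) of nearby sources follow a $\rho^{-4}$ law, whatever their
masses and spins~\cite{Schutz}. We construct a statistic whose bias is a total
derivative in $\rho$, so that it cancels between loud and quiet events. This
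goes beyond earlier work in three ways. First, no mass or spin model and no
selection function are used. Second, the cancellation holds to all orders in
the noise, for nonlinear waveform models. Third, the precision is proved to be
asymptotically optimal.

For a catalog with SNR threshold $\rc$, we find the following.
(a) The product of posteriors can stay a distance of order $\rc^{-2}$ from the
true $\Lambda$, however large $N$ is.
(b) Our corrected log-likelihood, Eq.~\eqref{eq:ell}, reduces this offset to
$\exp[-\rc^2/2+O(\rc)]$. What remains comes only from noise lifting very faint
sources, or empty data, over the threshold.
(c) Its statistical error is proportional to $N^{-1/2}$ at fixed threshold,
and error bars can be computed from the catalog itself.
(d) At large $\rc$ this error approaches a lower bound that applies to every
method ignorant of the population. Any such method restricted to the $k$
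loudest events is worse by a factor of at least $(N/k)^{1/6}$.

Several ingredients are borrowed. We use Gaussian integration by parts as
Stein did~\cite{Stein}. The use of number counts to correct for noise goes
back to Eddington~\cite{Eddington}. Weak lensing faces a similar noise
bias~\cite{Refregier}, and there deep images are used to calibrate shallow
ones~\cite{Bernstein}. Debiasing by a telescoping sum over levels of accuracy
is known in Monte Carlo estimation~\cite{Rhee}. To our knowledge the corrected
likelihood, its exact expectation and its efficiency are new.

We restrict ourselves to Gaussian noise of known spectrum, non-overlapping
signals and a correct waveform model. As in KPP, sources are uniform in
Euclidean volume; Appendix~\ref{a:evolution} relaxes this. The work is
entirely analytic and contains no simulations.

Sec.~\ref{s:tech} sets out our assumptions. Sec.~\ref{s:product} examines the
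product of posteriors. Sec.~\ref{s:identity} derives the corrected likelihood,
Sec.~\ref{s:combine} establishes its precision and the lower bound, and
Sec.~\ref{s:discussion} discusses the results and their limits.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Techniques}\label{s:tech}

\subsection{Waveforms and sources}

After whitening, a segment of data from one or more detectors is a vector
\begin{equation}
 d=\rho\,u(\theta,\Lambda_0)+n\in\mathbb{R}^M ,
\end{equation}
where $n$ has independent standard normal components, $\rho$ is the optimal
SNR, and $\Lambda_0$ is the true deformability. Templates $u(\theta,\Lambda)$
are unit vectors that depend smoothly on their arguments. The parameter
$\Lambda$ lies in a compact interval. It may be a deformability common to all
stars, as in KPP, or label any one-parameter family of EoSs. The $D$
parameters $\theta$ (masses, spins, time, phase and any measurable angles)
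range over a compact product $\Theta$ of intervals and circles. All our
statistics are even in $u$, so we identify $u$ with $-u$.

Segments form a Poisson process. Above some small SNR $\rho_0>0$, uniformity
in volume gives the intensity
\begin{equation}\label{eq:pop}
 \D\nu=3N\rc^3\,\rho^{-4}\,\D\rho\;G(\D\theta),\qquad \rho\geq\rho_0 .
\end{equation}
Here $N$ is the expected number of sources with $\rho\geq\rc$. The probability
distribution $G$ is unknown. It may be multimodal, correlated or concentrated
on single values. We call segments with $\rho<\rho_0$, including those with no
signal, {\it faint}. They occur at any finite rate and may contain any
waveform. The product $N\rc^3$ is proportional to the observing time, and
$N\to\infty$ means observing for longer.

We take $\rc\geq\max(4,2\rho_0)$. Positive constants $C$ and $c$, and those
implied by $O(\cdot)$, may depend on the model and the population, but not on
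$N$ or $\rc$.

\subsection{Single-event quantities}

Let $y=u(\theta,\Lambda)\cdot d$. Like KPP we maximize the likelihood over the
template norm, which gives $e^{y^2/2}$ relative to pure noise. We choose any
smooth, positive, normalized prior $p(\theta)$, and write
$\langle\cdot\rangle$ for the posterior average over $\theta$ at fixed
$\Lambda$. We need two numbers from each event,
\begin{equation}\label{eq:BS}
 B(d,\Lambda)=\ln\!\int_\Theta\! p\,e^{y^2/2}\,\D\theta,\qquad
 S(d,\Lambda)=\big|\langle y\,u\rangle\big|^2 .
\end{equation}
These are the log evidence and the squared norm of the posterior-mean
waveform. We also write $r=\sqrt{2B}$, $R=|d|$, and
$Y(d,\Lambda)=\max_\theta|y|$ for the matched-filter SNR. The {\it catalog}
consists of all segments with $\max_\Lambda Y\geq\rc$.

These quantities obey
\begin{equation}\label{eq:bounds}
 S\leq Y^2,\qquad 0\leq Y^2-2B\leq C(1+R).
\end{equation}
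Only the last inequality needs comment. Within a distance $1/(1+R)$ of the
best fit we have $|y|\geq Y-C$, and that region has prior mass at least
$c(1+R)^{-D}$. In addition, every derivative of $B$ or $S$ with respect to $d$
and $\Lambda$ is a polynomial in posterior moments, and is bounded by a power
of $1+R$.

The fitting factor~\cite{Apostolatos} of a source against templates of
deformability $\Lambda$ is
\begin{equation}
 F(\theta,\Lambda)=Y\big(u(\theta,\Lambda_0),\Lambda\big)\leq1 ,
\end{equation}
with equality at $\Lambda_0$. At $\Lambda_0$ we split the tidal derivative
into a part that other parameters can mimic and a remainder,
\begin{equation}\label{eq:split}
 \pL u=t^a\partial_a u+e,\quad e\cdot\partial_a u=0,\quad
 J=\int|e|^2\,\D G ,
\end{equation}
where $\partial_a=\partial/\partial\theta^a$. The marginalized Fisher
information of one event is $\rho^2|e|^2$. Summing it over $\rho\geq\rc$ gives
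the usual forecast~\cite{Markakis,KPP},
\begin{equation}\label{eq:fisher}
 \sF^2=\frac{1}{3N\rc^2J}.
\end{equation}

Sec.~\ref{s:identity} needs no further assumptions. Elsewhere we require the
problem to be {\it regular}:
(i) $\Lambda_0$ is interior to its range, and $G$ is supported in a compact
set $\Theta_0$ interior to $\Theta$;
(ii) at $\Lambda_0$, for each $\theta\in\Theta_0$, the vectors $\partial_au$
are linearly independent and no other point of $\Theta$ gives the same
template; and
(iii) $J>0$, and $\int F^3\D G<1$ for $\Lambda\neq\Lambda_0$.
The last condition says that a change in $\Lambda$ cannot be mimicked
perfectly for the whole population.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{How far can a product of posteriors be trusted?}\label{s:product}

With a flat prior on $\Lambda$, the logarithm of the product of posteriors is
$\sum_iB(d_i,\Lambda)$ up to a constant, where the sum runs over the catalog.
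The dependence of such sums on the prior is known in general
terms~\cite{CoxReid,Arellano}. We derive its size here as a benchmark.

Take two priors $p_1$ and $p_2$, with sums $Q_1$ and $Q_2$. When $\Lambda$
changes, the best-fit $\theta^a$ moves at the rate $-t^a$, and so samples a
different part of the prior. Eq.~\eqref{eq:priors} of Appendix~\ref{a:loud}
gives the resulting difference in slope for one event. Since
$|\max_\Lambda Y-\rho|\leq|n|$, the expected number of catalog events in
$\D\theta$ is $N[1+O(1/\rc)]\,G(\D\theta)$. Summing over them,
\begin{gather}
 \E\big[Q_1'(\Lambda_0)-Q_2'(\Lambda_0)\big]=-N\big[\kappa+O(1/\rc)\big],
 \nonumber\\
 \kappa=\int t^a\partial_a\ln(p_1/p_2)\,\D G .
\end{gather}
If $\kappa\neq0$ and $\rc$ is large, one of the two expected slopes exceeds
$N|\kappa|/3$ in magnitude. By Eq.~\eqref{eq:second}, the expected sum of
$\sup|\pL^2B|$, with the supremum taken near $\Lambda_0$, is at most
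$CN\rc^2$. The law of large numbers then gives the following.

\begin{result}\label{r:product}
In a regular problem with $\kappa\neq0$ and $\rc$ sufficiently large, for at
least one of the two priors the product of posteriors has no stationary point
within $c|\kappa|/\rc^2$ of $\Lambda_0$, with probability tending to one as
$N\to\infty$.
\end{result}

The vector $t^a$ describes, to first order, the shift in masses and spins that
KPP found when templates omit tides. Such a shift can be unimportant for each
event and still limit the accuracy of the catalog.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{What do we gain from the distribution of distances?}
\label{s:identity}

The idea is simple. Scaling down a loud event and adding noise produces
exactly the data that the same binary would give from farther away. The loud
events in a catalog therefore tell us how noise acts on the quiet ones. We now
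put this in differential form.

\textbf{A total derivative: }
Let $\phi(d)$ be smooth, and let it and its derivatives grow at most
polynomially. For a fixed source set $\Phi(\rho)=\E\,\phi(\rho u+n)$. Stein's
identity $\E[n\cdot\nabla\phi]=\E[\nabla^2\phi]$ gives
\begin{equation}\label{eq:stein}
 \rho\,\Phi'=\E[(d-n)\cdot\nabla\phi]=\E[\cA\phi],\quad
 \cA=d\cdot\nabla-\nabla^2 .
\end{equation}
Hence
\begin{equation}\label{eq:total}
 \rho^{-4}\,\E\big[(\cA-3)\phi\big]
 =\frac{\D}{\D\rho}\big[\rho^{-3}\Phi(\rho)\big].
\end{equation}
Integrated over the population~\eqref{eq:pop}, the statistic $(\cA-3)\phi$
leaves only end-point terms. If $\phi$ grows like $\rho^3$, the term at
$\rho=\infty$ is finite, and there the noise and the prior play no role.

\textbf{The corrected likelihood: }
Fix $\delta>0$ and a smooth nondecreasing taper $\omega(s)$, equal to $0$ for
$s\leq1$ and to $1$ for $s\geq1+\delta$. Define
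\begin{gather}
 L(r)=\int_0^r\! s\,\omega(s/\rc)\,\D s,\quad
 g(r)=r^3\!\int_0^r\!\frac{L(s)}{s^4}\,\D s,\label{eq:Lg}\\
 \omega_j=\int_1^\infty\omega(s)^j\,s^{-2}\,\D s,\qquad
 \rho_*=\rc/\omega_1 .\nonumber
\end{gather}
Then $rg'-3g=L$, and $1/(1+\delta)\leq\omega_2\leq\omega_1\leq1$. Above the
taper,
\begin{equation}\label{eq:glarge}
 g(r)=\frac{r^3}{3\rho_*}-\frac{r^2}{2}+\mathrm{const},
\end{equation}
where the leading coefficient is $\int_0^\infty Ls^{-4}\D s=\omega_1/(3\rc)$
by an integration by parts.

We choose $\phi=H(B)$, with $H(B)=g(\sqrt{2B})$. Differentiating
Eq.~\eqref{eq:BS},
\begin{equation}
 \nabla B=\langle yu\rangle,\quad
 \nabla^2B=1+\langle y^2\rangle-S .
\end{equation}
Therefore $|\nabla B|^2=S$, $d\cdot\nabla B=\langle y^2\rangle$ and
$\cA B=S-1$. By the chain rule, $\cA H(B)=H'(S-1)-H''S$. Using
$2BH'-3H=L(r)$, we obtain our corrected log-likelihood
$\ell=(\cA-3)H(B)$ in closed form:
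\begin{equation}\label{eq:ell}
 \ell=L(r)+H'(B)\,(S-2B-1)-H''(B)\,S .
\end{equation}
It vanishes for $r\leq\rc$. Since $r\leq Y$, only catalog events contribute.
For $r\geq(1+\delta)\rc$ it reads
\begin{equation}\label{eq:ellsimple}
 \ell=B+\Big(\frac{r}{\rho_*}-1\Big)(S-2B-1)-\frac{S}{r\rho_*}
 +\mathrm{const},
\end{equation}
with the constant fixed by Eq.~\eqref{eq:Lg}. The first term is the one used
by KPP. Our estimate $\hat\Lambda$ is a maximizer of
\begin{equation}
 Q(\Lambda)=\sum_i\ell(d_i,\Lambda).
\end{equation}

\textbf{Its expectation: }
We first check integrability. Above the taper, Eqs.~\eqref{eq:bounds}
and~\eqref{eq:ellsimple} give
\begin{equation}\label{eq:envelope}
 \ell\leq C(1+R)^2 ,
\end{equation}
uniformly in $\Lambda$. The same bound holds within the taper, where $H'$ and
$H''$ are bounded. As $\int^\infty\rho^2\rho^{-4}\D\rho$ converges, the
positive part of $\ell$ is integrable over the population.

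Next we evaluate the upper end point of Eq.~\eqref{eq:total}. For fixed $n$ we
have $|Y-\rho F|\leq|n|$, so Eq.~\eqref{eq:bounds} implies $r/\rho\to F$ as
$\rho\to\infty$. Also $0\leq g(r)\leq(\rho+|n|)^3/(3\rho_*)$. Dominated
convergence and Eq.~\eqref{eq:glarge} give $\rho^{-3}\Phi\to F^3/(3\rho_*)$,
and so
\begin{equation}\label{eq:onesource}
 \int_{\rho_0}^\infty\rho^{-4}\,\E[\ell]\,\D\rho
 =\frac{F^3}{3\rho_*}-\frac{\Phi(\rho_0)}{\rho_0^3}.
\end{equation}
The right side is bounded uniformly in $\theta$, so by monotone convergence
the negative part of $\ell$ is integrable as well. We now multiply by
$3N\rc^3$, integrate over $G$, and add the faint segments. Apart from the
$F^3$ term, this leaves $N\rc^2\omega_1b(\Lambda)$, where
\begin{equation}\label{eq:b}
 b=\frac{\E\sum_\mathrm{faint}\ell}{N\rc^2\omega_1}
 -\frac{3\rc}{\omega_1\rho_0^3}\int\Phi(\rho_0)\,\D G .
\end{equation}
Both expectations in $b$ receive contributions only when a segment with
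$\rho\leq\rho_0$ enters the catalog. This false alarm requires
$|n|\geq\rc-\rho_0$. The integrands and their $\Lambda$ derivatives are
bounded by powers of $1+|n|$, and the prefactors by powers of $\rc$. The
Gaussian tail of $|n|$ thus gives
\begin{equation}\label{eq:eps}
 \epsilon:=\max_{j\leq2}\,\sup_\Lambda|b^{(j)}(\Lambda)|
 \leq e^{-\rc^2/2+C\rc}.
\end{equation}

Finally we use Wald's consistency theorem (Ref.~\cite{vdV}, Theorem 5.14). It
states that if a criterion is continuous on a compact parameter set and has an
integrable upper envelope, then maximizers of its sample sum approach the set
of maximizers of its expectation in probability. Eq.~\eqref{eq:envelope}
supplies the envelope. We have proved our main result.

\begin{result}\label{r:main}
For every population $G$, prior $p$, threshold $\rc$ and catalog size $N$,
\begin{equation}\label{eq:main}
 \E\,Q(\Lambda)=N\rc^2\omega_1
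 \left[\int F(\theta,\Lambda)^3\,\D G+b(\Lambda)\right],
\end{equation}
where the false-alarm term $b$ obeys Eq.~\eqref{eq:eps}. The integral takes
its largest possible value, $1$, at $\Lambda_0$. As $N\to\infty$,
$\int F(\theta,\hat\Lambda)^3\D G\geq1-2\epsilon-o_P(1)$.
\end{result}

Here $o_P(1)$ denotes a term that tends to zero in probability. The integral
in Eq.~\eqref{eq:main} is the fraction of sensitive volume retained by
templates of deformability $\Lambda$. Our statistic measures this noise-free
quantity from noisy data.

No expansion in $1/\rho$ was made at finite SNR. Result~\ref{r:main} therefore
holds when posteriors are multimodal or dominated by the prior. Its derivation
also applies unchanged to an EoS with several parameters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Combining observations: precision and its limits}\label{s:combine}

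Removing a bias is useful only if the variance stays under control. In this
section we assume a regular problem, compute the statistical error, and
compare it with the best possible.

\textbf{Statistical error: }
Let $\psi=\pL\ell$ be the score of an event. Appendix~\ref{a:loud} shows that
at $\Lambda_0$, apart from segments with a negligible total contribution,
\begin{equation}\label{eq:score}
 \psi=\omega(\rho/\rc)\,\rho\;e\cdot n
 +O\!\big[(1+|n|^2)\,\rho/\rc\big],
\end{equation}
with $\rho\geq\rc/2$. The first term has expected sum of squares
$3N\rc^2\omega_2J$. The second grows only linearly with $\rho$, so its
expected sum of squares converges and is $O(N)$. By Minkowski's inequality the
variance of the Poisson sum $Q'(\Lambda_0)$ is
\begin{equation}\label{eq:V}
 V=\E\sum_i\psi_i^2=3N\rc^2\omega_2J\,\big[1+O(1/\rc)\big].
\end{equation}
Thus $Z_N=[Q'(\Lambda_0)-\E Q'(\Lambda_0)]/\sqrt V$ tends in distribution to a
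standard normal variable.

The curvature follows from Eq.~\eqref{eq:main}. Put
$f(\Lambda)=\int F^3\D G$. By Eq.~\eqref{eq:F}, $f$ is smooth near
$\Lambda_0$, with $f'(\Lambda_0)=0$ and $f''(\Lambda_0)=-3J$. Its maximum is
unique. If $\epsilon$ is below a constant $\epsilon_0$ that depends only on
$f$, every maximizer of $f+b$ lies in an interval where $f''\leq-3J/2$. There
$|f'|=|b'|\leq\epsilon$, so the maximizer is within $2\epsilon/(3J)$ of
$\Lambda_0$. Wald's theorem then gives
$|\hat\Lambda-\Lambda_0|\leq2\epsilon/(3J)+o_P(1)$.

By Eq.~\eqref{eq:second}, $\pL^2\ell$ has an integrable envelope near
$\Lambda_0$. We may therefore differentiate Eq.~\eqref{eq:main} twice and
apply the uniform law of large numbers. Between $\Lambda_0$ and $\hat\Lambda$,
\begin{equation}
 Q''=-N\rc^2\omega_1\big[3J+O(\epsilon)+o_P(1)\big].
\end{equation}
We also have $Q'(\hat\Lambda)=0$ and
$Q'(\Lambda_0)=\sqrt VZ_N+N\rc^2\omega_1b'(\Lambda_0)$. The mean value theorem
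yields the following, with $\sigma=\sqrt V/(3N\rc^2\omega_1J)$.

\begin{result}\label{r:error}
In a regular problem with $\epsilon<\epsilon_0$, as $N\to\infty$ at fixed
$\rc$,
\begin{equation}
 \hat\Lambda-\Lambda_0=\big[1+O(\epsilon)+o_P(1)\big]\,(\sigma Z_N+\Delta),
\end{equation}
where $|\Delta|=|b'(\Lambda_0)|/(3J)\leq\epsilon/(3J)$. The statistical error
$\sigma$ is exactly proportional to $N^{-1/2}$, and
\begin{equation}\label{eq:sigma}
 \sigma^2=\frac{\omega_2}{\omega_1^2}\big[1+O(1/\rc)\big]\sF^2,\qquad
 \frac{\omega_2}{\omega_1^2}\leq1+\delta .
\end{equation}
\end{result}

Error bars require neither $J$ nor the $O(1/\rc)$ term. Since
$\sum_i\psi_i^2/V\to1$ in probability, the ratio
$\sum_i\psi_i/(\sum_i\psi_i^2)^{1/2}$ at $\Lambda_0$ equals
$[1+o_P(1)](Z_N+\Delta/\sigma)$. The values of $\Lambda$ satisfying
\begin{equation}\label{eq:interval}
 \Big|\sum_i\psi_i(\Lambda)\Big|\leq1.645\,
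 \Big[\sum_i\psi_i(\Lambda)^2\Big]^{1/2}
\end{equation}
therefore form a large-$N$ confidence set of level $90\%$, so long as the
false-alarm offset $\Delta$ is negligible beside $\sigma$.

\textbf{A lower bound for all methods: }
We use the van Trees inequality~\cite{Gill}. If a smooth family of
distributions has Fisher information at most $I$ for
$|\Lambda-\Lambda_0|\leq\eta$, then every estimator has mean squared error at
least $1/(I+\pi^2/\eta^2)$ somewhere in that interval.

Consider a family of universes in which the population changes so as to hide
the change in $\Lambda$. We draw labels $(\rho,\theta)$ from
Eq.~\eqref{eq:pop}. In universe $\Lambda$, the source emits $\rho v_\Lambda$,
where $v_\Lambda$ is the template of deformability $\Lambda$ that best fits
$u(\theta,\Lambda_0)$. Faint segments are left unchanged. Each universe is of
the form~\eqref{eq:pop} with its own $G$. By Eq.~\eqref{eq:drift},
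$\dot v=\pL v_\Lambda=e+O(\eta)$.

The catalog is a Poisson process in $d$. Its intensity is
$\mu=\int\mathcal{N}(d-\rho v_\Lambda)\D\nu$ plus a fixed faint part, where
$\mathcal N$ is the noise density. Its Fisher information is
$I=\int(\pL\mu)^2/\mu$, integrated over the catalog region. Membership of the
catalog requires $\rho\geq\rc-|n|$. The Cauchy-Schwarz inequality gives
\begin{align}
 I&\leq\int\rho^2\,\E\big[(\dot v\cdot n)^2\,
   \mathbf{1}_{\rho\geq\rc-|n|}\big]\,\D\nu\nonumber\\
  &=3N\rc^2\int\E\,\frac{\rc\,(\dot v\cdot n)^2}{\max(\rho_0,\rc-|n|)}\,\D G
   \nonumber\\
  &=3N\rc^2\big[J+O(\eta+1/\rc)\big].\label{eq:info}
\end{align}

{\it Are the loudest events enough?}
Suppose that we keep only the $k$ sources of largest $\rho\geq\rho_0$, and are
even told their labels. The $i$th largest SNR is $\rc(N/\xi_i)^{1/3}$, provided
this exceeds $\rho_0$, where $\xi_i$ is a sum of $i$ independent unit
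exponential variables. The sum of moments telescopes,
\begin{equation}
 \sum_{i=1}^k\E\,\xi_i^{-2/3}=\sum_{i=1}^k\frac{\Gamma(i-\frac23)}{\Gamma(i)}
 =3\,\frac{\Gamma(k+\frac13)}{\Gamma(k)}\leq3k^{1/3},
\end{equation}
where the last step is Jensen's inequality for $\E\,\xi_k^{1/3}$. The
information is then at most $3\rc^2N^{2/3}k^{1/3}[J+O(\eta)]$. We choose
$\eta=N^{-1/4}$ in both cases.

\begin{result}\label{r:bound}
As $N\to\infty$, the worst-case mean squared error over these universes is at
least $\sF^2[1-O(1/\rc)-o(1)]$ for every estimator based on the catalog. It is
at least $(N/k)^{1/3}\sF^2[1-o(1)]$ for every estimator based on the $k$
loudest sources.
\end{result}

The $k$ loudest sources thus hold a fraction of about $(k/N)^{1/3}$ of the
information, a scaling also found from sums of Fisher matrices by Essick and
Holz~\cite{Essick}. For $k=10$ and $N=80$ the fraction is one half, which is
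close to what KPP saw in catalogs of that size. For $N=10^4$ it is one tenth.

In summary:
(i) the variance~\eqref{eq:sigma} comes arbitrarily close to the lower bound
if we take $\delta$ small and then $\rc$ large;
(ii) an error falling as $N^{-0.7}$ cannot persist to large $N$; and
(iii) a fixed number of loud events gives at best $N^{-1/3}$, while the
corrected likelihood gives $N^{-1/2}$ down to the false-alarm floor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}\label{s:discussion}

We have asked three questions about measuring $\Lambda$ from many NSBH
mergers. First, does the product of posteriors converge to the true value? In
general it does not, and its offset can be of order $\rc^{-2}$.

Second, can the offset be removed without modeling masses and spins? It can.
Eq.~\eqref{eq:ell} uses only the evidence and the posterior-mean waveform of
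each event. Its sum has the expectation~\eqref{eq:main}, in which the prior,
the noise and the selection survive only through false alarms. A hierarchical
analysis is protected against bias when its model contains the true
population. The protection here holds for all populations at once, so it also
provides an independent check on such analyses.

Third, what does this cost? At leading order in $1/\rc$, and for a narrow
taper, we recover the Fisher forecast~\eqref{eq:fisher}. No method that is
ignorant of the population can improve on it. A fractional error $\pm x$ at
$90\%$ confidence then takes $N\simeq0.90/(\rc^2Jx^2\Lambda_0^2)$ events.

Our results have limits. The gain is in accuracy and in the removal of
assumptions; we do not claim smaller error bars than an analysis that is given
the correct population. The identity~\eqref{eq:main} is exact at every $N$ and
$\rc$, but the error distribution is a large-$N$ result and the efficiency is
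a large-$\rc$ result. We have not evaluated the constants in
Eqs.~\eqref{eq:eps} and~\eqref{eq:sigma}. NSBH posteriors are broad near
$\rho=10$, so the variance at that threshold may well exceed $\sF^2$ by a
substantial factor. Eq.~\eqref{eq:interval} accounts for any such excess, but
measuring it for a given waveform model needs an injection study. Waveform
errors, non-Gaussian noise and sampling errors in $B$ and $S$ are not
addressed.

Finally, the derivation uses no special property of tides. It applies to any
parameter that is shared by all sources and changes the waveform shape in a
way that does not depend on distance.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for individual events}\label{a:loud}

Here we prove the estimates used in Secs.~\ref{s:product}
and~\ref{s:combine}, for a regular problem. We write $w=d/R$, and
$u_0=u(\theta_0,\Lambda_0)$ with $\theta_0\in\Theta_0$.

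\textbf{The evidence: }
At $(w,\Lambda)=(u_0,\Lambda_0)$, the function $(u\cdot w)^2$ of $\theta$ has
a unique maximum. It is interior, with nonsingular Hessian
$-2\,\partial_au\cdot\partial_bu$. By compactness and the implicit function
theorem, this persists for $w$ in a neighborhood $\Omega$ of all the $u_0$ and
for $\Lambda$ in an interval $U$ around $\Lambda_0$. There the best fit
$\hat\theta(w,\Lambda)$ and $Y$ are smooth, and $Y\geq R/2$.

The Morse lemma with parameters~\cite{Duistermaat} provides, locally in
$(w,\Lambda)$, smooth coordinates $z$ around $\hat\theta$ in which
$y^2=Y^2-R^2|z|^2$. We split the integral in Eq.~\eqref{eq:BS} with a smooth
cutoff around $z=0$. The inner part of $R^De^{B-Y^2/2}$ is
\begin{equation}
 \int a(z/R,w,\Lambda)\,e^{-|z|^2/2}\,\D^Dz ,
\end{equation}
where $a$ is smooth and compactly supported in its first argument. Its value
at the origin is $p(\hat\theta)$ times a positive Jacobian. This integral is
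smooth in $1/R$ on $[0,1]$. In the outer part $Y^2-y^2\geq cR^2$, so that part
vanishes with all its derivatives as $1/R\to0$. A finite cover, after
shrinking $\Omega$ and $U$, shows that for $R\geq1$
\begin{align}
 B&=\tfrac12Y^2-D\ln R+\beta(w,\Lambda,1/R),\label{eq:laplace}\\
 S&=Y^2+\gamma(w,\Lambda,1/R),\label{eq:Sexp}
\end{align}
where $\beta$, $\gamma$ and their derivatives are bounded. The second line
follows from the first and $S=1+\cA B$, because $Y^2$ is homogeneous of degree
two in $d$. At $1/R=0$, the prior enters $\beta$ only through the additive
term $\ln p(\hat\theta)$.

\textbf{The best fit: }
For $w=u_0$ the best-fit template $v_\Lambda$ obeys
$\partial_au\cdot(v_\Lambda-u_0)=0$. Differentiating at $\Lambda_0$ and using
Eq.~\eqref{eq:split},
\begin{equation}\label{eq:drift}
 \pL\hat\theta^a=-t^a,\qquad \pL v_\Lambda=e .
\end{equation}
Since $F=1-|v_\Lambda-u_0|^2/2$,
\begin{equation}\label{eq:F}
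 F=1-\tfrac12|e|^2(\Lambda-\Lambda_0)^2+O(|\Lambda-\Lambda_0|^3).
\end{equation}

\textbf{Typical segments: }
Call a segment typical if $\rho\geq\rc/2$ and $|n|\leq c\rho$, with
$c\leq1/2$ small enough that $w\in\Omega$. Any other segment that has
$R\geq\rc$ or $\rho\geq\rc$ must have $|n|\geq\max(\rho,\rc)/C$. Our
statistics are then bounded by powers of $1+|n|$, and the expected number of
all segments is $O(N\rc^3)$. The atypical contribution to each expected sum
that we use is therefore finite, and is $N$ times a quantity that falls faster
than any power of $\rc$. It remains to treat typical segments.

The gradient $\nabla Y$ is the best-fit template. At $d=\rho u_0$ and
$\Lambda=\Lambda_0$ we thus have $\pL Y=0$ and $\nabla\pL Y=e$. The second
derivatives of $\pL Y$ in $d$ are $O(1/\rho)$ by homogeneity. Taylor's theorem
gives $\pL Y=e\cdot n+O(|n|^2/\rho)$. With $|Y-\rho|\leq|n|$ and
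Eqs.~\eqref{eq:laplace} and~\eqref{eq:Sexp}, we find at $\Lambda_0$
\begin{equation}\label{eq:dB}
 Y\pL Y,\;\;\pL B,\;\;\tfrac12\pL S\;=\;\rho\,e\cdot n+O(1+|n|^2).
\end{equation}
For two priors, $B_1-B_2=\beta_1-\beta_2$. As $|w-u_0|=O(|n|/\rho)$,
Eq.~\eqref{eq:drift} gives
\begin{equation}\label{eq:priors}
 \pL(B_1-B_2)=-t^a\partial_a\ln\frac{p_1}{p_2}
 +O\Big(\frac{1+|n|}{\rho}\Big).
\end{equation}

Now put $X=S-2B-1$. By Eqs.~\eqref{eq:laplace} and~\eqref{eq:Sexp},
$X=O(1+\ln R)$ and its $\Lambda$ derivatives are bounded. From
Eq.~\eqref{eq:ell},
\begin{align}
 \psi={}&\omega(r/\rc)\,\pL B+(H''X-H'''S)\,\pL B\nonumber\\
 &+H'\,\pL X-H''\,\pL S .\label{eq:psi}
\end{align}
The ratio $H/\rc^2$ is a fixed function of $r/\rc$, so Eq.~\eqref{eq:glarge}
gives $|H^{(j)}|\leq Cr^{3-2j}/\rc$. Eq.~\eqref{eq:bounds} gives $r=Y+O(1)$.
Hence $cR\leq r\leq R$ wherever $H\neq0$, and
\begin{equation}\label{eq:Hbound}
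 H^{(j)}(B)=O\big(R^{3-2j}/\rc\big).
\end{equation}
By Eqs.~\eqref{eq:dB} and~\eqref{eq:Hbound}, every term in Eq.~\eqref{eq:psi}
after the first is $O[(1+|n|^2)\rho/\rc]$. In the first term,
$\omega(r/\rc)=\omega(\rho/\rc)+O[(1+|n|)/\rc]$. This proves
Eq.~\eqref{eq:score}.

Throughout $U$, the $\Lambda$ derivatives of $B$ and $S$ are $O(R^2)$.
Differentiating in $\Lambda$ therefore preserves the
bounds~\eqref{eq:Hbound}. It also preserves $L(r)=O(R^2)$, because
$\D L/\D B=\omega$ and $\D^2L/\D B^2=O(R^{-2})$. Applying this to
Eq.~\eqref{eq:ell},
\begin{equation}\label{eq:second}
 \sup_{\Lambda\in U}\big(|\pL^2B|+|\pL^2\ell|\big)\leq C\rho^2 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Redshift and evolving populations}\label{a:evolution}

Let $\Lambda$ be common to all stars, and let $\theta$ contain detector-frame
masses. At fixed $\theta$, luminosity distance is proportional to $1/\rho$.
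Expanding a smooth cosmology, merger rate and mass distribution to order $m$
in distance gives
\begin{equation}\label{eq:evolve}
 \D\nu=3N\rc^3\,\rho^{-4}\sum_{j=0}^m(\rc/\rho)^j\,G_j(\D\theta)\,\D\rho
\end{equation}
for $\rho\geq\rho_0$. We allow the $G_j$ to be any unknown signed measures on
$\Theta_0$, of bounded total variation, such that $\nu\geq0$. We keep the
regularity assumptions (i) and (ii), and take $\Lambda\in U$.

Let $P(x)=\prod_{j=0}^m(x-3-j)$. Let $g_m$ be the solution of
$P(r\partial_r)g_m=L$ that vanishes for $r\leq\rc$. Above the taper it is a
combination of $1,r^2,r^3,\ldots,r^{3+m}$. Choose a smooth function $\chi(w)$,
supported in $\Omega$ and equal to one near all the $u_0$, and define
\begin{gather}
 \phi=\chi(w)\,g_m(Y),\qquad
 T=\sum_{j=0}^m\frac{(-\nabla^2/2)^j}{j!},\nonumber\\
 \ell_m=P(\cA)\,T\phi .
\end{gather}
The operator $T$ is Eddington's series~\cite{Eddington}, truncated. The
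statistic $\ell_m$ vanishes outside the catalog. By scaling,
\begin{equation}\label{eq:symbol}
 |\pL^i\nabla^j\phi|\leq C R^{3+m-j}/\rc^{m+1}.
\end{equation}

\textbf{Size of the statistic: }
With $\cD=d\cdot\nabla$ we have $\cD\nabla^2=\nabla^2(\cD-2)$, and hence
\begin{equation}
 \cA T=T\cD-\nabla^2(-\nabla^2/2)^m/m!\,.
\end{equation}
So $\ell_m$ equals $TP(\cD)\phi$ plus terms with at least $m+1$ Laplacians. By
Eq.~\eqref{eq:symbol} those terms are $O(R/\rc)$. Homogeneity gives
$P(\cD)\phi=\chi L(Y)$, and $T$ changes this by $O(1)$. Thus
\begin{equation}\label{eq:ellm}
 \ell_m=\chi L(Y)+O(R/\rc),
\end{equation}
and the same holds for $\Lambda$ derivatives. We reduce $c$ so that $\chi=1$
on typical segments. Eq.~\eqref{eq:dB} then shows that $\ell_m$ satisfies
Eqs.~\eqref{eq:score} and~\eqref{eq:second}.

\textbf{Its expectation: }
Let $W(\rho)=\E\,(T\phi)(\rho u_0+n)-g_m(\rho F)$. Averaging over noise of
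variance $\tau$ applies the operator $e^{\tau\nabla^2/2}$. Differentiating
$e^{\tau\nabla^2/2}\sum_{j\leq m}(-\tau\nabla^2/2)^j\phi/j!$ in $\tau$, all
terms but one cancel. Integrating from $0$ to $1$,
\begin{equation}
 W=\int_0^1\!\frac{(-\tau)^m}{m!}\,
 \E\Big[\Big(\frac{\nabla^2}{2}\Big)^{\!m+1}\!\phi\Big]
 (\rho u_0+\sqrt\tau\,n)\,\D\tau .
\end{equation}
By Eq.~\eqref{eq:symbol}, $(\rho\partial_\rho)^iW=O(\rho)$ for each $i$.
Repeated use of Eq.~\eqref{eq:stein} gives
\begin{equation}
 \E\,\ell_m=L(\rho F)+P(\rho\partial_\rho)W .
\end{equation}
With $P_j(x)=P(x)/(x-3-j)$, we have for each $j\leq m$
\begin{equation}
 \rho^{-4-j}P(\rho\partial_\rho)W
 =\partial_\rho\big[\rho^{-3-j}P_j(\rho\partial_\rho)W\big].
\end{equation}
The bracket vanishes at infinity. Near $\rho_0$ we have $g_m(\rho F)=0$, so
the lower end point is a false-alarm term of the kind in Eq.~\eqref{eq:b}.
Together with Eqs.~\eqref{eq:F} and~\eqref{eq:score}, this proves the
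following, where $I_j=\int\omega(\rho/\rc)^j\rho^2|e|^2\D\nu$.

\begin{result}
For every population of the form~\eqref{eq:evolve} and every $\Lambda\in U$,
\begin{equation}
 \E\sum_i\ell_m(d_i,\Lambda)=\int L(\rho F)\,\D\nu+N\,b_m(\Lambda),
\end{equation}
where $b_m$ obeys the bound~\eqref{eq:eps}. The integral is largest at
$\Lambda_0$, with curvature $-I_1$. The summed score at $\Lambda_0$ has
variance $I_2+O(N\rc)$.
\end{result}

If $I_1\geq cN\rc^2$, the argument for Result~\ref{r:error} applies to the
maximizer over a sufficiently small $U$, and gives
$\sigma^2=[1+O(1/\rc)]\,I_2/I_1^2$. The first line of Eq.~\eqref{eq:info}
bounds the information by $\int_{\rho\geq\rc}\rho^2|e|^2\D\nu+O(N\rc)$. Both
$I_1$ and $I_2$ tend to this integral as $\delta\to0$, so evolution costs no
precision at leading order. Unlike Eq.~\eqref{eq:ell}, this construction is
local: it needs the regions $\Omega$ and $U$ as input.

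\end{document}
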